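\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\cX}{\mathcal{X}}
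\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qcoh}}}
\newcommand{\sod}{\mathsf{SOD}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pr}{\mathrm{pr}}

\title[Semiorthogonal decompositions without Artin approximation]
{Moduli of semiorthogonal decompositions\\ without Artin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belmans, Okawa and Ricolfi proved that the semiorthogonal decompositions of a smooth and proper family over an excellent base are parametrised by an algebraic space \'etale over the base. We give a short proof, valid over every base scheme. It needs neither Artin's criterion nor Artin approximation, and it uses no obstruction theory, formal geometry or higher categories. A single descent argument gives both the sheaf property and infinitesimal lifting. \'Etale charts are then obtained as fixed loci of contracting endomorphisms of local rings.
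\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper constructs the moduli space of semiorthogonal decompositions of \cite{BOR} directly, from standard properties of perfect complexes and some commutative algebra.

\subsection{Context and motivation}

Each line on a smooth cubic surface gives a semiorthogonal decomposition of its derived category. In a family of such surfaces the lines form an \'etale cover of the base. The main theorem of \cite{BOR} says that the set of all semiorthogonal decompositions, in any smooth and proper family, is likewise \'etale over the base.

That a decomposition has at most one germ of extension from a fibre is easy to see. The difficulty is to find one. The known proofs lift the decomposition to every infinitesimal neighbourhood, pass to the complete local ring, and then apply Artin's theorems. We will go from the infinitesimal neighbourhoods to an \'etale neighbourhood without constructing anything over the completion.

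\subsection{Results}

The following is \cite[Theorem~A]{BOR} with the hypotheses on the base removed. There $U$ is quasicompact and semiseparated, and in part (ii) also excellent.

\begin{alphatheorem}[Sections~\ref{sec:values} and~\ref{sec:conclusion}]\label{thm:A}
Fix $\ell\geq2$. Every smooth and proper morphism of schemes $f\colon\cX\to U$ determines a sheaf $\sod^\ell_f$ on the category of $U$-schemes, for the fppf and hence for the \'etale topology, with the following properties.
\begin{enumerate}
\item If the $U$-scheme $V$ is quasicompact and semiseparated, then $\sod^\ell_f(V)$ is naturally the set of $V$-linear semiorthogonal decompositions $\Perf\cX_V=\langle\cA^1,\dots,\cA^\ell\rangle$.
\item The sheaf $\sod^\ell_f$ is an algebraic space, \'etale over $U$.
\end{enumerate}
\end{alphatheorem}

In place of Artin's criterion we use the statement below, which we prove in full in Section~\ref{sec:charts}. A \emph{$U$-ring} is a ring with a morphism from its spectrum to $U$. A ring map $S\to T$ is \emph{descendable} if $S$ lies in the thick subcategory of $\D(S)$ generated by the complexes of $T$-modules. For a local ring $R$ with residue field $\bk$, a \emph{pointed $R$-algebra} is a local ring $T$ with a local homomorphism $R\to T$ that is an isomorphism on residue fields.

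\begin{criterion}\label{crit}
Let $U$ be a locally noetherian scheme, and let $\F$ be a functor from $U$-rings to sets satisfying the following conditions.
\begin{enumerate}
\item\label{c:open} \textnormal{(Openness)} For $x,y\in\F(S)$, the equaliser of $x,y\colon\Spec S\to\F$ is represented by an open subscheme of $\Spec S$.
\item\label{c:descent} \textnormal{(Descent)} $\F$ preserves finite products, and $\F(S)\to\F(T)\rightrightarrows\F(T\otimes_ST)$ is an equaliser whenever $S\to T$ is descendable.
\item\label{c:colim} \textnormal{(Colimits)} The map $\varinjlim\F(S_\lambda)\to\F(\varinjlim S_\lambda)$ is surjective for every directed system.
\item\label{c:prod} \textnormal{(Products)} Let $R$ be a local $U$-ring with residue field $\bk$, and let $(T_s)$ be a nonempty family of pointed $R$-algebras. Then $\F(\prod T_s)\to\prod\F(T_s)$ is injective, and its image contains every family whose members have the same image in $\F(\bk)$.
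\end{enumerate}
Then $\F$ is represented by an algebraic space \'etale over $U$.
\end{criterion}

For semiorthogonal decompositions these conditions are checked in Lemma~\ref{lem:open}, Theorem~\ref{thm:descent}, Proposition~\ref{prop:colim} and Proposition~\ref{prop:prod}, for all $\ell$ at once.

The idea behind the criterion is as follows. Let $(R,\fm,\bk)$ be noetherian and let $x\in\F(\bk)$. Form the product $\Pi$ of \emph{all} pointed $R$-algebras, essentially of finite type, to which $x$ lifts. Then $x$ lifts to $\Pi$, hence to the subring $R+\fm\Pi$, hence to a subring $T\subseteq R+\fm\Pi$ essentially of finite type. But now $T$ is itself a factor of $\Pi$. Projecting to that factor gives an endomorphism of $T$ that is an $\fm$-adic contraction, and its fixed locus is the \'etale neighbourhood we want. In particular we obtain the following form of \cite[Theorem~B]{BOR}.

\begin{alphatheorem}[Section~\ref{sec:conclusion}]\label{thm:B}
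Let $f$ be as in Theorem~\ref{thm:A}, with $U$ locally noetherian, and let $u\in U$. Every semiorthogonal decomposition of $\Perf\cX_u$ extends to a $W$-linear one of $\Perf\cX_W$, for some affine \'etale neighbourhood $(W,w)$ of $u$ with $\bk(w)=\bk(u)$. Any two such extensions over $W$ agree near $w$.
\end{alphatheorem}

\begin{remark}
Condition~\ref{c:prod} takes the place of the effectivity of formal deformations. For example, the formal completion of $U=\mathbb{A}^1$ at the origin satisfies the other three conditions but not this one. Apart from flatness and finite presentation, the smoothness of $f$ enters only through Lemma~\ref{lem:diagonal}.
\end{remark}

\subsection{Relation to earlier works}

The proof in \cite{BOR} has two large external inputs. The sheaf property is taken from Antieau--Elmanto \cite{AE}, who deduce it from Lurie's descent theory for linear $\infty$-categories. Representability is taken from Artin's criterion \cite[Theorem~11.3]{HR}, which rests on Artin approximation and accounts for the excellence hypothesis. To apply that criterion one must lift decompositions to complete local rings \cite[Theorem~7.7]{BOR}. The only other proof we know changes this last step: Belmans--Lowen--Okawa--Ricolfi \cite{BLOR} obtain it from an obstruction theory for morphisms of complexes and an algebraisation argument.

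None of these results is used here. Zariski gluing, flat descent and infinitesimal lifting, which are separate steps in \cite{BOR}, all become cases of Theorem~\ref{thm:descent}.

Several ideas are borrowed, although we prove what we need. Base change for semiorthogonal decompositions is due to Kuznetsov \cite{Kuz}. The use of the components of a generator, and with it the proof of Proposition~\ref{prop:colim}, comes from \cite[\S6.1]{BOR}. The filtration in Lemma~\ref{lem:comonad} generalises the one in \cite[Lemma~7.2]{BOR}. Both are attributed there to a referee. The support argument in Lemma~\ref{lem:open} occurs in the proof of \cite[Theorem~8.1]{BOR}. Fushimi \cite{Fus} has recently extended the infinitesimal comparison in another direction, to categories of complexes supported on a closed fibre.

Descending a decomposition that is compatible with $\pi^*\pi_*$ is Elagin's method \cite{Ela}. Descendable maps are studied by Mathew \cite[\S3]{Mat}, who treats the flat case of Lemma~\ref{lem:descendable} and the descent of compactness. Lemma~\ref{lem:diagonal} is well known; compare \cite[\S3.4]{BvdB} and \cite[Lemma~2.8]{TV}. Products of perfect complexes of bounded size are used by Bhatt to prove \cite[Theorem~1.3]{Bha}. Taking the product of all solutions and then equalising endomorphisms is the pattern of Freyd's adjoint functor theorem \cite[\S V.6]{Mac}. We have not found Criterion~\ref{crit}, or the contraction argument that proves it, in the literature.

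\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:basechange} describes decompositions and their base change in terms of generators. Section~\ref{sec:descent} proves the descent theorem and Theorem~\ref{thm:A}(i), and Section~\ref{sec:limits} treats colimits and products. Section~\ref{sec:charts} proves Criterion~\ref{crit} and deduces the remaining statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Derived categories and generators}

Functors between derived categories are derived. We write $\thick(-)$ and $\Loc(-)$ for the thick and the localising subcategory generated by a class of objects. Localising subcategories are thick. Let $Y$ be a quasicompact and semiseparated scheme. A \emph{generator} on $Y$ is a perfect complex $G$ whose right orthogonal in $\Dqc(Y)$ is zero. We use the following facts.

\begin{enumerate}[label=(P\arabic*)]
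\item\label{p:gen} The compact objects of $\Dqc(Y)$ are the perfect complexes. A generator exists, and every generator $G$ satisfies $\Loc(G)=\Dqc(Y)$ and $\thick(G)=\Perf Y$ \cite[\S2.1 and Theorem~3.1.1]{BvdB}. Hence $G^\vee$ is a generator. So is the pullback of $G$ along an affine morphism, since pushforward along such a morphism is conservative.
\item\label{p:push} Pushforward between such schemes preserves coproducts and bounded above complexes, and it satisfies the projection formula and Tor-independent base change. Pushforward along a smooth and proper morphism preserves perfect complexes \cite[Tags 08DZ, 08D5, 08EU, 08IB, 0B91]{Sta}.
\item\label{p:limit} If $Y=\varprojlim Y_\lambda$ is a directed limit of such schemes with affine transition maps, then $\Perf Y=\varinjlim\Perf Y_\lambda$ \cite[Proposition~3.20]{TT}.
\item\label{p:flat} $\Dqc(Y)$ is the derived category of quasicoherent sheaves \cite[Tag 08DB]{Sta}, and each quasicoherent sheaf is a quotient of a flat quasicoherent sheaf \cite[Lemma~A.1]{EP}.
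\item\label{p:prod} $\Dqc(Y)$ has products, and products and coproducts of distinguished triangles are distinguished \cite[Propositions~8.4.6 and~1.2.1]{Nee}.
\end{enumerate}

\begin{situation}
We fix a smooth and proper morphism $f\colon\cX\to U$ and an integer $\ell\geq2$. The letters $V$, $V'$ denote quasicompact and semiseparated $U$-schemes, and $\D_V=\Dqc(\cX_V)$. A morphism $V'\to V$ and its base change $\cX_{V'}\to\cX_V$ are given the same name. In the notation we often replace an affine scheme by its ring.
\end{situation}

For $F\in\D_V$ and $M\in\Dqc(V)$ we abbreviate $F\otimes f_V^*M$ to $F\otimes M$. For $E\in\Perf\cX_V$ we put
\[
\cH_V(E,F)=f_{V*}(E^\vee\otimes F)\in\Dqc(V).
\]
By \ref{p:push} this complex commutes with base change, it is perfect if $F$ is, and it is bounded above if $F$ is. Moreover, for $M,N\in\Dqc(V)$,
\begin{equation}\label{eq:adj}
\Hom(E\otimes M,F\otimes N)=\Hom(M,\cH_V(E,F)\otimes N).
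\end{equation}

\begin{lemma}\label{lem:diagonal}
Let $G$ be a generator on $\cX_V$. Every $E\in\D_V$ lies in $\thick(G\otimes\cH_V(G,E))$. In particular, $E$ is perfect if $\cH_V(G,E)$ is.
\end{lemma}

\begin{proof}
We claim that $G^\vee\boxtimes G$ is a generator on $\cX_V\times_V\cX_V$. If $K$ is right orthogonal to it, then $\pr_{1*}(\pr_2^*G^\vee\otimes K)$ is right orthogonal to $G^\vee$, so it vanishes. Thus for each affine open $W\subseteq\cX_V$, the restriction of $K$ to $W\times_V\cX_V$ is right orthogonal to $\pr_2^*G$. This scheme is affine over $\cX_V$, because $V$ is semiseparated. So $K=0$ by \ref{p:gen}.

Since $f$ is smooth and separated, the diagonal is a regular closed immersion. Hence $\cO_\Delta$ is perfect and lies in $\thick(G^\vee\boxtimes G)$. The exact functor $\pr_{2*}(\pr_1^*E\otimes-)$ sends $\cO_\Delta$ to $E$ and $G^\vee\boxtimes G$ to $G\otimes\cH_V(G,E)$.
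\end{proof}

\subsection{Semiorthogonal decompositions}\label{sec:sod}

We recall some formal properties; see \cite[\S\S2--3]{Kuz}. Strictly full triangulated subcategories $\cA^1,\dots,\cA^\ell$ of a triangulated category $\cT$ are \emph{semiorthogonal} if $\Hom(\cA^j,\cA^i)=0$ for $i<j$. Their triangulated hull then consists of the objects $E$ that admit a filtration
\[
0=E_\ell\to\dots\to E_1\to E_0=E,\qquad \operatorname{Cone}(E_i\to E_{i-1})\in\cA^i.
\]
So the hull is localising if each $\cA^i$ is. If the hull is $\cT$, we have a \emph{semiorthogonal decomposition} $\cT=\langle\cA^1,\dots,\cA^\ell\rangle$. In that case the cones define exact functors $\alpha^i\colon\cT\to\cA^i$, which commute with every exact functor that respects the subcategories. We call $\alpha^i(E)$ the $i$th \emph{component} of $E$. We have
\begin{equation}\label{eq:orth}
\cA^i=\{E\mid \Hom(\cA^j,E)=0\text{ for }j>i,\ \Hom(E,\cA^j)=0\text{ for }j<i\}.
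\end{equation}
Hence each $\cA^i$ is thick, and \emph{two decompositions are equal as soon as one is termwise contained in the other}.

A decomposition of $\Perf\cX_V$ is \emph{$V$-linear} if $\cA^i\otimes\Perf V\subseteq\cA^i$ for all $i$. We write $\sod(V)$ for the set of these decompositions, and $\cA^i_x$ for the subcategories of $x\in\sod(V)$.

\section{Base change via generators}\label{sec:basechange}

\subsection{Semiorthogonal generators}

The following notion reduces a decomposition to finitely many perfect complexes.

\begin{definition}
A \emph{semiorthogonal generator} over $V$ is a sequence $a^1,\dots,a^\ell$ in $\Perf\cX_V$ such that $\bigoplus a^i$ is a generator and $\cH_V(a^j,a^i)=0$ for $i<j$.
\end{definition}

\begin{lemma}\label{lem:generators}
A semiorthogonal generator $(a^i)$ defines an element $x\in\sod(V)$ with $\cA^i_x=\thick(a^i)$. The categories $\D^i_x=\Loc(\cA_x^i)$ form a semiorthogonal decomposition of $\D_V$ and are stable under tensoring with $\Dqc(V)$. Conversely, every $x\in\sod(V)$ is defined in this way by the components of any generator on $\cX_V$.
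\end{lemma}

\begin{proof}
Put $\D^i=\Loc(a^i\otimes\Perf V)$. These categories are stable under tensoring with $\Dqc(V)=\Loc(\Perf V)$. They are semiorthogonal, by \eqref{eq:adj} and the compactness of perfect complexes. So the smaller categories $\Loc(a^i)$ are semiorthogonal too. Their hull is localising and contains a generator, so they decompose $\D_V$. It follows that $\Loc(a^i)=\D^i$.

The objects $E$ with $\alpha^i(E)\in\thick(a^i)$ for all $i$ form a thick subcategory. It contains $\bigoplus a^i$, hence all perfect complexes. Thus the categories $\thick(a^i)=\D^i\cap\Perf\cX_V$ form a $V$-linear decomposition.

Conversely, let $x\in\sod(V)$. By linearity and \eqref{eq:adj},
\begin{equation}\label{eq:relorth}
\cH_V(\cA^j_x,\cA^i_x)=0\quad\text{for }i<j,
\end{equation}
because these complexes receive no nonzero map from a perfect complex on $V$. So the components of a generator form a semiorthogonal generator. The decomposition it defines is termwise contained in $x$, hence equal to $x$.
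\end{proof}

Let $\phi\colon V'\to V$ be an affine morphism, and let $(a^i)$ define $x\in\sod(V)$. Then $(\phi^*a^i)$ is a semiorthogonal generator over $V'$. It defines the \emph{base change} $\phi^*x$. This is the unique element of $\sod(V')$ whose $i$th term contains $\phi^*\cA^i_x$ for each $i$. So it is independent of $(a^i)$ and functorial in $\phi$. Both $\phi^*$ and $\phi_*$ preserve coproducts, and $\phi_*\phi^*a^i=a^i\otimes\phi_*\cO_{V'}$. Therefore
\begin{equation}\label{eq:pushpull}
\phi^*\D^i_x\subseteq\D^i_{\phi^*x},\qquad \phi_*\D^i_{\phi^*x}\subseteq\D^i_x.
\end{equation}

\subsection{The locus where two decompositions agree}

The next lemma gives condition~\ref{c:open} of Criterion~\ref{crit}.

\begin{lemma}\label{lem:open}
Let $S$ be a $U$-ring and let $x,y\in\sod(S)$. There is a perfect complex $C$ over $S$ such that, for every $S$-algebra $T$, we have $x_T=y_T$ if and only if $C\otimes_ST=0$. Hence the equaliser of $x$ and $y$ is the open complement of the support of $C$.
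\end{lemma}

\begin{proof}
Let $(a^i)$ and $(b^i)$ define $x$ and $y$, and put
\[
C=\bigoplus_{i<j}\bigl(\cH_S(a^j,b^i)\oplus\cH_S(b^j,a^i)\bigr).
\]
This commutes with base change, so we may take $T=S$. If $x=y$, then $C=0$ by \eqref{eq:relorth}. If $C=0$, then $b^i\in\cA^i_x$ for all $i$ by \eqref{eq:orth}, so $x=y$.
\end{proof}

\section{Descent and the sheaf \texorpdfstring{$\sod^\ell_f$}{SOD}}\label{sec:descent}

\subsection{Descendable morphisms}

An affine morphism $\pi\colon V'\to V$ is \emph{descendable} if $\cO_V\in\thick(\pi_*\Dqc(V'))$. For affine $V$ this is the notion used in the introduction.

\begin{lemma}\label{lem:descendable}
The following are descendable:
\begin{enumerate}
\item the morphism $\coprod V_r\to V$ given by a finite affine open cover;
\item a faithfully flat ring map $S\to T$ of finite presentation.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the alternating \v{C}ech complex is a finite resolution of $\cO_V$ by direct images from $\coprod V_r$.

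In case (ii), the $S$-module $M=T/S$ is flat and countably presented, and so is $M\otimes_SM$. Such modules have projective dimension at most $1$ \cite[Th\'eor\`eme~I.3.2]{Laz}. Hence the exact sequence
\[
0\to S\to T\to T\otimes_SM\to M\otimes_SM\to0
\]
has class zero in $\Ext^2_S(M\otimes_SM,S)$. This makes $S$ a direct summand, in $\D(S)$, of the complex $[T\to T\otimes_SM]$, both of whose terms are $T$-modules.
\end{proof}

\subsection{The descent theorem}

Let $\pi\colon V'\to V$ be an affine morphism. Put $V''=V'\times_VV'$, with projections $p,q\colon V''\to V'$.

\begin{lemma}\label{lem:comonad}
If $x\in\sod(V')$ satisfies $p^*x=q^*x$, then $\pi^*\pi_*\D^i_x\subseteq\D^i_x$ for all $i$.
\end{lemma}

For flat $\pi$ this is immediate from $\pi^*\pi_*=q_*p^*$ and \eqref{eq:pushpull}. In general we must also account for the higher Tor sheaves.

\begin{proof}
The projections $\alpha^j$ of $\D_{V'}$ preserve bounded above complexes. This follows from Lemma~\ref{lem:diagonal}, since $\alpha^j(G\otimes M)=\alpha^j(G)\otimes M$ and $\alpha^j(G)$ is perfect.

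Let $(a^i)$ define $x$. It suffices to show that $E=\pi^*\pi_*a^i$ lies in $\D^i_x$. After a shift, \ref{p:flat} lets us represent $a^i$ by a complex $A$ of flat quasicoherent sheaves in degrees $\leq0$. It also gives an exact sequence
\[
\dots\to L_1\to L_0\to\pi_*A\to0,
\]
where each $L_n$ is a complex of flat quasicoherent sheaves on $\cX_V$ in degrees $\leq0$. Then $E$ is the total complex of $\pi^*L_\bullet$. The $n$th homology of $\pi^*L_\bullet$, taken in the lower index, is the complex
\[
H_n=q_*\bigl(p^*A\otimes\Tor_n^{\cO_V}(\cO_{V'},\cO_{V'})\bigr),
\]
where the Tor sheaf is regarded as a quasicoherent sheaf on $V''$. Indeed, write $\pi$ locally as $S\to T$. As $f$ is flat, the terms of the $L_n$ are flat over $S$ and those of $A$ are flat over $T$. So the formula is the natural isomorphism $\Tor^S_n(M,T)=M\otimes_T\Tor_n^S(T,T)$ for flat $T$-modules $M$. By \eqref{eq:pushpull} and $p^*x=q^*x$, we have $H_n\in\D^i_x$.

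Canonical truncation in the lower index gives, for each $N\geq 0$, a map $E_N\to E$ with $E_N$ in degrees $\leq-N$. Its cone is an iterated extension of the $H_n[n]$ with $n<N$. So $\alpha^j(E_N)\cong\alpha^j(E)$ for $j\neq i$. The complex $\bigoplus_NE_N[-N]$ is bounded above, hence so is its $j$th component. This component has $\alpha^j(E)[-N]$ as a direct summand for every $N$. Therefore $\alpha^j(E)=0$ for $j\neq i$.
\end{proof}

\begin{theorem}\label{thm:descent}
If $\pi\colon V'\to V$ is descendable, then
\[
\sod(V)\to\sod(V')\rightrightarrows\sod(V'')
\]
is an equaliser. Moreover, for $y\in\sod(V)$ we have
\begin{equation}\label{eq:recover}
\D^i_y=\{E\in\D_V\mid\pi^*E\in\D^i_{\pi^*y}\}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\pi$ is descendable, each $E\in\D_V$ lies in the thick subcategory generated by the objects
\begin{equation}\label{eq:built}
E\otimes\pi_*N=\pi_*(\pi^*E\otimes N),\qquad N\in\Dqc(V').
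\end{equation}
In particular $\pi^*$ is conservative. It commutes with the projections of $y$ and $\pi^*y$, so \eqref{eq:recover} holds and $\sod(V)\to\sod(V')$ is injective.

Now let $x\in\sod(V')$ satisfy $p^*x=q^*x$, and put $\D^i=\{E\mid\pi^*E\in\D^i_x\}$. These are localising subcategories of $\D_V$, stable under tensoring with $\Dqc(V)$. For $E\in\D^i$ and $F\in\D^j$ with $i<j$ we have
\[
\Hom(F,\pi_*(\pi^*E\otimes N))=\Hom(\pi^*F,\pi^*E\otimes N)=0
\]
for all $N$, so $\Hom(F,E)=0$. By Lemma~\ref{lem:comonad} we have $\pi_*\D^i_x\subseteq\D^i$. The hull of the $\D^i$ is therefore a localising subcategory that contains $\pi_*\D_{V'}$, and by \eqref{eq:built} it is all of $\D_V$. Thus $\D_V=\langle\D^1,\dots,\D^\ell\rangle$.

Let $a^i$ be the components of a generator $G$. The $\pi^*a^i$ are the components of $\pi^*G$, so they are compact. Given a family $(E_s)$ in $\D_V$, consider the $M\in\Dqc(V)$ for which
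\[
\bigoplus_s\Ext^\bullet(a^i,E_s\otimes M)\to\Ext^\bullet\Bigl(a^i,\bigoplus_sE_s\otimes M\Bigr)
\]
is bijective. They form a thick subcategory. By \eqref{eq:built} and adjunction it contains every $\pi_*N$, so it contains $\cO_V$. Hence $a^i$ is compact, that is, perfect. By \eqref{eq:adj} and the stability of $\D^j$ under tensoring, $(a^i)$ is a semiorthogonal generator. Since $\pi^*a^i\in\cA^i_x$, the decomposition it defines pulls back to $x$.
\end{proof}

A semiorthogonal generator over a finite disjoint union is the same as one over each piece. With Lemma~\ref{lem:open}, this shows that $\sod$ preserves finite products of rings. So condition~\ref{c:descent} of Criterion~\ref{crit} holds.

\subsection{The moduli sheaf and proof of Theorem~\ref{thm:A}(i)}\label{sec:values}

By what we have just shown and Lemma~\ref{lem:descendable}(ii), $\sod$ is an fppf sheaf on affine $U$-schemes. Such a sheaf extends uniquely to an fppf sheaf on all $U$-schemes \cite[Tag 021V]{Sta}. We define $\sod^\ell_f$ to be this extension.

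\begin{proof}[Proof of Theorem~\ref{thm:A}\textnormal{(i)}]
Every morphism from an affine scheme to $V$ is affine, so base change defines a map $\sod(V)\to\sod^\ell_f(V)$. Let $V'$ be the disjoint union of a finite affine open cover of $V$. Then $V'$ and $V''$ are affine. Both sets are the equaliser of $\sod(V')\rightrightarrows\sod(V'')$: the first by Theorem~\ref{thm:descent} and Lemma~\ref{lem:descendable}(i), the second by the sheaf property. So the map is bijective.

For naturality, let $\phi\colon V_1\to V$ be any morphism of quasicompact and semiseparated $U$-schemes, and let $x_1\in\sod(V_1)$ be the restriction of $x\in\sod(V)$ in the sheaf. Then $\phi^*\cA^i_x\subseteq\cA^i_{x_1}$, since by \eqref{eq:recover} this can be checked on a finite affine open cover of $V_1$. These inclusions determine $x_1$, and they say that it is the base change of $x$ in the usual sense.
\end{proof}

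\section{The functor \texorpdfstring{$\sod$}{SOD} on colimits and products}\label{sec:limits}

We now check the last two conditions of Criterion~\ref{crit}. In both cases it is enough to transport the filtration of one generator.

\begin{proposition}\label{prop:colim}
If $S=\varinjlim S_\lambda$ is a directed colimit of $U$-rings, then every $x\in\sod(S)$ comes from some $\sod(S_\lambda)$.
\end{proposition}

\begin{proof}
Choose a generator $G$ over one of the $S_\lambda$. By \ref{p:limit}, the filtration of $G_S$ given by $x$ comes from a sequence $0=G_\ell\to\dots\to G_0=G_{S_\lambda}$ of perfect complexes, for $\lambda$ large. Let $a^i$ be its cones. Their sum is a generator. For $i<j$ the perfect complex $\cH_{S_\lambda}(a^j,a^i)$ vanishes over $S$, so by \ref{p:limit} it vanishes after increasing $\lambda$. Then $(a^i)$ is a semiorthogonal generator whose pullback defines $x$.
\end{proof}

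\begin{proposition}\label{prop:prod}
Let $R$ be a local $U$-ring with residue field $\bk$, let $(T_s)$ be a nonempty family of pointed $R$-algebras, and put $\Pi=\prod T_s$. The map $\sod(\Pi)\to\prod\sod(T_s)$ is injective. Its image contains every family $(y_s)$ whose members restrict to the same $x\in\sod(\bk)$.
\end{proposition}

\begin{proof}
Every perfect complex $M$ over $\Pi$ satisfies
\begin{equation}\label{eq:product}
M\xrightarrow{\ \sim\ }\prod_sM\otimes_\Pi T_s,
\end{equation}
because $M=\Pi$ does. With Lemma~\ref{lem:open}, this gives injectivity.

Let $G$ be a generator on $\cX_R$, and let $a^i_s$ be the components of $G_{T_s}$ for $y_s$. Write $\iota_s\colon\Spec T_s\to\Spec\Pi$ for the open and closed immersions, and put
\[
a^i=\prod_s\iota_{s*}a^i_s\in\D_\Pi.
\]
The idempotent of $\Pi$ that defines $T_s$ acts as zero on the product of the other factors, so $\iota_s^*a^i=a^i_s$. The functor $\cH_\Pi(G_\Pi,-)$ is conservative, and it preserves products since it is a right adjoint. Applying it and using \eqref{eq:product}, we see that $G_\Pi\to\prod\iota_{s*}G_{T_s}$ is an isomorphism. So by \ref{p:prod}, $G_\Pi$ is an iterated extension of the $a^i$.

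Represent the perfect complex $\cH_{T_s}(G_{T_s},a^i_s)$ by a minimal complex of finite free modules over the local ring $T_s$. The ranks of its terms are the dimensions of the cohomology groups of $\cH_\bk(G_\bk,\alpha^i(G_\bk))$, where $\alpha^i$ is the projection for $x$. In particular they do not depend on $s$. The product of these complexes is thus a bounded complex of finite free $\Pi$-modules. It represents $\cH_\Pi(G_\Pi,a^i)$, so $a^i$ is perfect by Lemma~\ref{lem:diagonal}.

For $i<j$, the perfect complex $\cH_\Pi(a^j,a^i)$ vanishes over each $T_s$, so it vanishes by \eqref{eq:product}. Hence $(a^i)$ is a semiorthogonal generator, and the decomposition it defines restricts to each $y_s$.
\end{proof}

\section{\'Etale charts and the moduli space}\label{sec:charts}

In the first two subsections, $U$ and $\F$ are as in Criterion~\ref{crit}, and \ref{c:open}--\ref{c:prod} refer to its conditions.

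\subsection{Extending a point to an \'etale neighbourhood}

This is the main step.

\begin{proposition}\label{prop:chart}
Let $Z$ be a locally noetherian $U$-scheme, let $z\in Z$, and let $x\in\F(\bk(z))$. Then $x$ extends to an element of $\F(W)$, for some affine \'etale neighbourhood $(W,w)$ of $z$ with $\bk(w)=\bk(z)$.
\end{proposition}

\begin{proof}
Let $(R,\fm,\bk)$ be the local ring of $Z$ at $z$. Call a pointed $R$-algebra $T$ \emph{good} if it is essentially of finite type and $x$ lifts to $\F(T)$. Each $R/\fm^n$ with $n\geq1$ is good. Indeed, it is an iterated extension of $\bk$-modules, so $R/\fm^n\to\bk$ is descendable. Since $\bk\otimes_{R/\fm^n}\bk=\bk$, condition~\ref{c:descent} gives $\F(R/\fm^n)=\F(\bk)$.

\smallskip
\emph{Step 1: lifting to a product.}
Let $(T_s)$ be a set of representatives for the isomorphism classes of good algebras, and put $\Pi=\prod T_s$. By \ref{c:prod} there is a $y\in\F(\Pi)$ whose restriction to each factor lifts $x$. Over the local $\bk$-algebra $T_s/\fm T_s$, the images of $x$ and $y$ agree at the closed point, so they agree by \ref{c:open}. As $\fm$ is finitely generated, $\Pi/\fm\Pi=\prod T_s/\fm T_s$. The injectivity in \ref{c:prod} therefore gives
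\begin{equation}\label{eq:constant}
y_{\Pi/\fm\Pi}=x_{\Pi/\fm\Pi}.
\end{equation}

\smallskip
\emph{Step 2: collapsing the closed fibre.}
Consider the $R$-subalgebra $S=R+\fm\Pi$ of $\Pi$. For $m\in\fm\Pi$, the element $1+m$ is a unit of $\Pi$, and its inverse $1-m(1+m)^{-1}$ lies in $S$. So $S$ is a pointed $R$-algebra with maximal ideal $\fm\Pi$. Its residue map is the restriction of the projection from $\Pi$ to the factor $R/\fm=\bk$. Thus $S$ is an extension of the two $\Pi$-modules $\bk$ and $\fm\Pi$, and $S\to\Pi$ is descendable.

We claim that the two images of $y$ in $\F(\Pi\otimes_S\Pi)$ agree. By \ref{c:open} it suffices to show that two homomorphisms $g,h$ from $\Pi$ to a field $K$, equal on $S$, send $y$ to the same element. If $g(m)\neq0$ for some $m\in\fm\Pi$, then for all $t\in\Pi$
\[
g(t)=g(tm)/g(m)=h(tm)/h(m)=h(t),
\]
so $g=h$. Otherwise $g$ and $h$ factor through $\bk$-algebra maps $\Pi/\fm\Pi\to K$, and by \eqref{eq:constant} both send $y$ to $x_K$. This proves the claim. By \ref{c:descent}, $y$ descends to $S$. So $x$ lifts to $S$.

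\smallskip
\emph{Step 3: a contraction.}
The ring $S$ is the directed union of its pointed $R$-subalgebras essentially of finite type. By \ref{c:colim}, one of them, say $T$, is good. So $T$ is isomorphic to a factor of $\Pi$. Compose the inclusion $T\subseteq R+\fm\Pi$ with the projections to this factor and to the factors $R/\fm^n$. We obtain $R$-algebra maps
\[
e\colon T\to T\quad\text{with}\quad e(T)\subseteq R+\fm T,\qquad\text{and}\qquad\rho_n\colon T\to R/\fm^n.
\]
By induction, $e^n(T)\subseteq R+\fm^nT$. The $R$-linear map $1-e$ kills the image of $R$, so
\begin{equation}\label{eq:contract}
e^n(t-e(t))=(1-e)(e^n(t))\in\fm^nT\qquad\text{for all }t\in T.
\end{equation}

\smallskip
\emph{Step 4: the fixed locus.}
Let $Q$ be the quotient of $T$ by the ideal generated by all $t-e(t)$. Then $Q=R+\fm Q$, hence $Q=R+\fm^nQ$. So $R/\fm^n\to Q/\fm^nQ$ is surjective. By \eqref{eq:contract}, the map $\rho_n\circ e^n$ factors through $Q/\fm^nQ$ and provides a left inverse. Thus
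\[
R/\fm^n\xrightarrow{\ \sim\ }Q/\fm^nQ\qquad\text{for all }n\geq1.
\]
In particular $Q$ is a noetherian local ring with maximal ideal $\fm Q$ and residue field $\bk$. It has the same completion as $R$, so it is flat over $R$. Being a nonzero quotient of $T$, it is good.

Write $Q=\cO_{W,w}$, with $W$ affine and of finite type over an affine neighbourhood of $z$. Then $W\to Z$ is flat and unramified at $w$, hence \'etale after shrinking $W$. By \ref{c:colim}, after shrinking again, a lift of $x$ to $Q$ comes from $\F(W)$.
\end{proof}

\subsection{Proof of Criterion~\ref{crit}}

By \ref{c:descent} and Lemma~\ref{lem:descendable}(ii), $\F$ extends to an fppf sheaf on $U$-schemes. By \ref{c:open}, its diagonal over $U$ is represented by open immersions. Let $W\to\F$ be the disjoint union of all maps to $\F$ from affine \'etale $U$-schemes, taken up to isomorphism. For any scheme $Y\to\F$, the fibre product $W\times_\F Y$ is open in $W\times_UY$, hence is a scheme \'etale over $Y$. It remains to show that $W\to\F$ is surjective. For then it is an \'etale atlas which is itself \'etale over $U$.

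So let $K$ be an algebraically closed field over a point $u\in U$, and let $x\in\F(K)$. We must factor $x$ through an \'etale $U$-scheme. By \ref{c:colim}, $x$ is defined over a finitely generated extension of $\bk(u)$. This extension is the residue field of a point of some $\mathbb{A}^r_U$. By Proposition~\ref{prop:chart}, $x$ factors through a map $W'\to\F$ with $W'$ \'etale over $\mathbb{A}^r_U$.

Now $W'\times_\F\Spec K$ is a nonempty open subscheme of $W'_K$, so its image in $\mathbb{A}^r_K$ is nonempty and open. The separable closure of $\bk(u)$ in $K$ is infinite, so this image contains a point $c$ with coordinates in that separable closure. These coordinates lift to functions on an \'etale neighbourhood $\Spec K\to U'\to U$. In other words, $c$ factors through a $U$-morphism $U'\to\mathbb{A}^r_U$. Any $K$-point of $W'\times_\F\Spec K$ above $c$ then factors $x$ through $W'\times_{\mathbb{A}^r_U}U'$, which is \'etale over $U$.
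\qed

\subsection{Proofs of Theorem~\ref{thm:A}(ii) and Theorem~\ref{thm:B}}\label{sec:conclusion}

Suppose first that $U$ is locally noetherian, which includes the excellent case. Sections~\ref{sec:basechange}--\ref{sec:limits} show that $\sod$ satisfies the four conditions of Criterion~\ref{crit}. So $\sod^\ell_f$ is an algebraic space \'etale over $U$. Theorem~\ref{thm:B} is Proposition~\ref{prop:chart} with $Z=U$, together with Lemma~\ref{lem:open}.

For general $U$, the assertion of Theorem~\ref{thm:A}(ii) is Zariski local on $U$, so we may take $U$ affine. Then $f$ is the base change of a smooth and proper morphism $f_0\colon\cX_0\to U_0$, with $U_0$ affine and of finite type over $\mathbb{Z}$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. Since $\sod(V)$ depends only on $\cX_V\to V$, we have $\sod^\ell_f=\sod^\ell_{f_0}\times_{U_0}U$. This is an algebraic space \'etale over $U$.
\qed

\begin{thebibliography}{99}

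\bibitem{AE}
B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. \textbf{380} (2021), 107600.

\bibitem{BLOR}
P.~Belmans, W.~Lowen, S.~Okawa and A.~T.~Ricolfi, \emph{Deformation theory for a morphism in the derived category with fixed lift of the codomain}, arXiv:2511.10312.

\bibitem{BOR}
P.~Belmans, S.~Okawa and A.~T.~Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303 (numbering as in the revised version).

\bibitem{Bha}
B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem{BvdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{EP}
A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015), 1159--1292.

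\bibitem{Ela}
A.~Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. \textbf{203} (2012), 645--676.

\bibitem{Fus}
R.~Fushimi, \emph{Bridgeland stability conditions and derived base change}, arXiv:2612.46312.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem{HR}
J.~Hall and D.~Rydh, \emph{Artin's criteria for algebraicity revisited}, Algebra Number Theory \textbf{13} (2019), 749--796.

\bibitem{Kuz}
A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

\bibitem{Laz}
D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem{Mac}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Graduate Texts in Mathematics 5, Springer, 1998.

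\bibitem{Mat}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem{Nee}
A.~Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{Sta}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\bibitem{TV}
B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 387--444.

\end{thebibliography}

\end{document}
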